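\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{^{-1}}
\newcommand{\ff}[1]{\FF(\!\langle #1\rangle\!)}

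\title[Galois extensions of free skew fields]{Finite Galois extensions of free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the inverse Galois problem over the free skew field on $d\ge2$ generators, with an algebraically closed ground field of characteristic $0$. Every finite group whose order divides $d-1$ is shown to be a Galois group. For cyclic groups this condition is also necessary, with no assumption on the extension; the same obstruction shows that the free skew field on two generators has no nontrivial solvable extension. For arbitrary finite groups the condition is proved necessary under a regularity assumption. Finally, outer automorphisms of finite order prime to $d-1$ are shown to lift to automorphisms of the same order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noether's problem asks whether the invariants of a finite group acting linearly on a rational function field again form a rational function field. It arose from the inverse Galois problem, which asks for which finite groups $G$ a given field is the field of $G$-invariants of \emph{some} extension \cite{Ser92}. Over an algebraically closed field of characteristic $0$ the two questions have opposite answers. Noether's problem has counterexamples \cite{Sal84}, whereas by Riemann's existence theorem every finite group is a Galois group over the rational function field in any positive number of variables.

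We show that for freely noncommuting variables the situation is reversed. Throughout, $\FF$ is an algebraically closed field of characteristic $0$, all rings are $\FF$-algebras, and homomorphisms and derivations are $\FF$-linear. A \textbf{rational expression} is built from scalars and variables $x_1,\dots,x_d$ by sums, products and inverses. It is \textbf{nondegenerate} if it is defined at some tuple of square matrices over $\FF$. Identifying nondegenerate expressions that agree on their common domain, one obtains the \textbf{free skew field}
\[E_d=\ff{x_1,\dots,x_d}\]
of rank $d$; see \cite{Ami66,Coh95,Coh06}.

Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} \cite{KPPV20} proved that
\begin{equation}\label{e:noether}
E_m^G\cong E_{|G|(m-1)+1}
\end{equation}
for faithful linear actions of abelian groups, and for certain linear actions of solvable groups. They conjectured that invariant skew fields of finite groups are always free. Derksen and Vol\v{c}i\v{c} \cite{DV25} established \eqref{e:noether} for all finite linear groups, and found a nonlinear involution of $E_2$ whose invariants are not free. So the free Noether problem has a positive answer.

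Here we consider the inverse question. We say that a finite group $G$ is a \textbf{Galois group over $E_d$} if $G$ acts faithfully on a skew field $L$ with $L^G\cong E_d$. Nothing else is assumed about $L$. For example, the symmetric functions in $\ff{x,y}$ are freely generated by
\[x+y,\qquad (x-y)^2,\qquad (x-y)(x+y)(x-y)\]
\cite{AY14,KPPV20}, so $\Z_2$ is a Galois group over $E_3$. Is it also one over $E_2$? One cannot simply adjoin a square root of $x$, because $\ff{u,y}$ has infinite dimension over the skew subfield generated by $u^2$ and $y$. It turns out that no other construction works either: $\Z_2$ is a Galois group over $E_d$ exactly when $d$ is odd.

The inverse Galois problem has been studied over skew fields of finite dimension over their centers and over skew fields of twisted rational functions \cite{DL20,ALP20,Beh21}. We are not aware of earlier restrictions on the Galois groups over a free skew field. There is, however, a model in group theory. If a torsion-free group contains the free group of rank $d$ with index $n$, then $n$ divides $d-1$. This follows from Stallings' theorem \cite{Sta68}, or from the integrality of Euler characteristics \cite{Bro74}.

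\subsection{Main results}

Let $d\ge2$. The first result solves the inverse Galois problem over $E_d$ for cyclic groups.

\begin{theorem}\label{t:main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $|G|$ divides $d-1$, then $G$ is a Galois group over $E_d$.
\item If $G$ is a Galois group over $E_d$, then the order of every cyclic quotient of $G$ divides $d-1$.
\end{enumerate}
In particular, $\Z_n$ is a Galois group over $E_d$ if and only if $n$ divides $d-1$, and no nontrivial solvable group is a Galois group over $\ff{x,y}$.
\end{theorem}

Thus for cyclic $G$, the ranks in \eqref{e:noether} are the only ranks of free skew fields of $G$-invariants, whichever skew field $G$ acts on. Part (1) realizes every $G$ already in rank $|G|+1$. Linear actions reach this rank only for subgroups of $\mathrm{GL}_2(\FF)$.

The main difficulty lies in part (2). The natural Euler characteristic of $L$ is the rank of a module over $L\otimes L^{\op}$, and there is no evident reason for it to be an integer. Indeed, a tensor product of skew fields over $\FF$ can have zero divisors \cite{RS13}. The following condition rules this behavior out.

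\begin{definition}
A skew field $L$ is \textbf{tensor regular} if $L\otimes_\FF L^{\op}$ has a universal skew field of fractions.
\end{definition}

Commutative extensions of $\FF$ are tensor regular, and so are free skew fields (cf.~\cite{KVV20} and Lemma \ref{l:regular}). In this class the answer is complete for all finite groups.

\begin{theorem}\label{t:regular}
A finite group $G$ acts faithfully on a tensor regular skew field $L$ with $L^G\cong E_d$ if and only if $|G|$ divides $d-1$.
\end{theorem}

We conjecture that tensor regularity can be dropped from Theorem \ref{t:regular}. For noncyclic groups we do not prove this. For instance, $\Z_2\times\Z_2$ over $E_3$ and $A_5$ over $E_2$ are excluded only for tensor regular extensions.

The proof of Theorem \ref{t:main}(2) also produces finite group actions on free skew fields. Let $\Out(E_d)$ be the group of automorphisms of $E_d$ modulo inner ones.

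\begin{theorem}\label{t:lift}
Let $n\ge2$.
\begin{enumerate}
\item If $n$ is prime to $d-1$, then every element of order $n$ in $\Out(E_d)$ is represented by an automorphism of order $n$.
\item If $n$ divides $d-1$, then some element of order $n$ in $\Out(E_d)$ is not represented by any automorphism of finite order.
\end{enumerate}
In particular, all torsion elements of $\Out(E_d)$ lift to automorphisms of finite order if and only if $d=2$.
\end{theorem}

No description of the automorphisms of $E_d$ is used. An automorphism that is periodic modulo inner ones acts periodically on the variety of $d$-tuples of $N\times N$ matrices up to conjugation. This variety is unirational, so the action has a fixed point on a smooth projective model. The fixed point need not be a tuple of matrices, but a general formal arc through it is a tuple of matrices over $\FF((s))$. From the derivations at this tuple we build an $E_d$-vector space of dimension $(d-1)N$ on which the cyclic extension in question has to act.

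\subsection{Reader's guide}

Section \ref{sec:prelim} collects background on skew fields. Theorems \ref{t:main}(2) and \ref{t:lift}(1) are proved in Section \ref{sec:cyclic}, together with a version of the former for extensions that need not be Galois (Corollary \ref{c:normal}). Section \ref{sec:coproduct} constructs the extensions needed for Theorems \ref{t:main}(1) and \ref{t:lift}(2). Theorem \ref{t:regular} is proved in Section \ref{sec:regular}.

\section{Preliminaries on skew fields}\label{sec:prelim}

We write $E=E_d$. Unadorned tensor products are over $\FF$. Since $d\ge2$, the center of $E$ is $\FF$ \cite[Corollary 7.9.7]{Coh06}. In any skew field, an element algebraic over $\FF$ lies in $\FF$.

\subsection{Universal skew fields of fractions}

A skew field $U$ containing and generated by a ring $R$ is a \textbf{universal skew field of fractions} of $R$ if every square matrix over $R$ that becomes invertible under some homomorphism to a skew field is invertible over $U$. It is unique up to a unique isomorphism over $R$, so automorphisms of $R$ extend to $U$.

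An $\ell\times\ell$ matrix is \textbf{full} if it is not the product of an $\ell\times(\ell-1)$ and an $(\ell-1)\times\ell$ matrix. By comparing ranks, a matrix that becomes invertible under a homomorphism to a matrix ring over a skew field is full. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $R$ is a free ideal ring (fir), then the universal localization of $R$ at all full matrices is a universal skew field of fractions of $R$ \cite[Section 7.5]{Coh06}.
\item[(F2)] Free algebras are firs, and so are coproducts of skew fields over a common skew subfield \cite[Sections 5.3 and 5.4]{Coh95}. The universal skew field of fractions of $\FF\langle x_1,\dots,x_d\rangle$ is $E$.
\item[(F3)] (Cramer's rule) Let $S$ be a universal localization of $R$. Every square matrix $P$ over $S$ is stably associated to a square matrix $Q$ over $R$. That is, the image of $Q$ equals $P'(P\oplus I)P''$ for some invertible $P',P''$ over $S$ \cite[Section 7.1]{Coh06}.
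\item[(F4)] A crossed product $\bigoplus_{g\in\Gamma}Dt_g$ of a skew field $D$ with a group $\Gamma$ is a simple ring if no $t_g$ with $g\ne1$ induces an inner automorphism of $D$.
\end{enumerate}

For (F4), choose in a nonzero ideal an element $1+\sum_{g\neq1}r_gt_g$ of minimal support. Its commutators with $D$ have smaller support and therefore vanish, which forces all $r_g$ to be $0$.

\subsection{Galois extensions}

\begin{lemma}\label{l:galois}
Let $L$ be a skew field containing $E$.
\begin{enumerate}
\item If $L$ has finite left dimension over $E$, then the centralizer of $E$ in $L$ is $\FF$.
\item Suppose that $E=L^G$ for a finite group $G$ of automorphisms of $L$. Then $L$ has left and right dimension $|G|$ over $E$, and the elements of $G$ are left linearly independent over $L$ as maps $L\to L$. For every homomorphism $\chi\colon G\to\FF^\times$ there is $t\in L^\times$ with $g(t)=\chi(g)t$ for all $g\in G$.
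\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be the centralizer. Since $E$ has center $\FF$, the multiplication map $E\otimes C\to L$ is injective. So $C$ is finite-dimensional over $\FF$, and $C=\FF$.

(2) The center of $L$ is finite over its subfield of $G$-invariants, which lies in the center of $E$. Hence $L$ has center $\FF$. If $g\in G$ is conjugation by $u$, then $u^{|G|}\in\FF$, so $u\in\FF$ and $g=1$. Thus $G$ is a group of outer automorphisms, and the claims on dimension and independence are the theorems of Artin and Dedekind for skew fields \cite[Section 3.3]{Coh95}. For $t$ take any nonzero value of the map $\sum_g\chi(g)\inv g$.
\end{proof}

\subsection{Matrix evaluations and derivations}

An expression is nondegenerate if and only if it can be evaluated in $E$ without inverting $0$ \cite{Ami66}. We also need the following fact.

\begin{enumerate}
\item[(F5)] A nondegenerate expression is defined at some tuple of $N\times N$ matrices for every sufficiently large $N$.
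\end{enumerate}

Indeed, its domain is the set where a certain square matrix with affine linear entries is invertible \cite{HW15}. Such a matrix, if it has an invertible evaluation at all, has one in every sufficiently large size \cite{DM17}.

Let $N\ge2$, and let $\xi$ be the $d$-tuple of generic $N\times N$ matrices, whose entries generate a rational function field $\FF(\xi)$. These matrices generate a division algebra $\UD_N\subset\M_N(\FF(\xi))$ of degree $N$, whose center $Z_N$ is a subfield of $\FF(\xi)$ \cite[Section 3.2]{Row80}. An expression is defined at $\xi$ if and only if it is defined somewhere on $\M_N(\FF)^d$, and then it is defined on a dense Zariski open subset.

Let $A_N\subset E$ be the subalgebra of functions that have a representative defined at $\xi$. Evaluation at $\xi$ maps $A_N$ onto $\UD_N$, and every element outside the kernel is invertible in $A_N$. Thus $A_N$ is a local ring with residue skew field $\UD_N$.

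The next lemma is well known for $E$; see \cite[Section 5.8]{Coh95}. Scalars act centrally on all bimodules.

\begin{lemma}\label{l:der}
Let $A$ be $E$ or $A_N$, and let $M$ be an $A$-bimodule. Then
\[\Der(A,M)\to M^d,\qquad \delta\mapsto(\delta(x_1),\dots,\delta(x_d))\]
is bijective.
\end{lemma}

\begin{proof}
Every element of $A$ has a representative all of whose subexpressions represent elements of $A$. Injectivity follows by induction on the expression, using $\delta(r\inv)=-r\inv\delta(r)r\inv$.

Let $E\oplus(E\otimes E)$ be the square-zero extension of $E$ by the bimodule $E\otimes E$. The homomorphism from the free algebra to this ring given by $x_i\mapsto(x_i,\delta_{ij}\,1\otimes1)$ inverts full matrices. By (F1) it yields a derivation $\partial_j\colon E\to E\otimes E$ with $\partial_j(x_i)=\delta_{ij}\,1\otimes1$. The same induction shows that $\partial_j(A)\subset A\otimes A$. Given $m_1,\dots,m_d\in M$, compose $\partial_j$ with $r\otimes r'\mapsto rm_jr'$ and sum over $j$. This is a derivation sending $x_j$ to $m_j$.
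\end{proof}

\section{The cyclic case}\label{sec:cyclic}

In this section we prove Theorems \ref{t:main}(2) and \ref{t:lift}(1). Fix $n\ge1$, an automorphism $\sigma$ of $E$ and $a\in E^\times$ such that
\[\sigma^n(r)=ara\inv\qquad\text{for all }r\in E.\]
Since $\sigma$ commutes with $\sigma^n$, we have $\sigma(a)=\gamma a$ for some $\gamma\in\FF^\times$. Moreover $\gamma^n=1$, because $\sigma^n(a)=a$. The scalar $\gamma$ is the analogue of Connes' obstruction for periodic automorphisms of factors \cite{Con77}.

If $\gamma=1$, we can form the crossed product
\[\cA(\sigma,a)=E\oplus Et\oplus\cdots\oplus Et^{n-1},\qquad tr=\sigma(r)t,\quad t^n=a.\]
A left module over it is a left $E$-vector space with a $\sigma$-semilinear map $T$ such that $T^n$ is multiplication by $a$.

\begin{theorem}\label{t:module}
We have $\gamma^{d-1}=1$. If $\gamma=1$, then for every sufficiently large $N$ there is a left $\cA(\sigma,a)$-module of dimension $(d-1)N$ over $E$.
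\end{theorem}

\subsection{Equivariant arcs}

Let $\KK=\FF((s))$, let $\zeta$ be a primitive $n$-th root of unity, and let $\rho$ be the automorphism $f(s)\mapsto f(\zeta s)$ of $\KK$.

\begin{lemma}\label{l:arc}
Let $Z\supset\FF$ be a subfield of a rational function field in finitely many variables over $\FF$, and let $\tau$ be an automorphism of $Z$ with $\tau^n=\id$. Then there is an embedding $\iota\colon Z\to\KK$ with $\iota\tau=\rho\iota$.
\end{lemma}

\begin{proof}
The field $Z$ is finitely generated. By equivariant resolution of singularities \cite{Kol07} it is the function field of a smooth projective variety $X$ on which $\tau$ acts biregularly. Since $X$ is unirational, $H^i(X,\cO_X)=0$ for $i>0$ \cite{Ser59}. The holomorphic Lefschetz number of $\tau$ is therefore $1$, so $\tau$ has a fixed point $P\in X$ \cite{AB68}.

Let $e=\dim X$. The action of $\tau$ on the maximal ideal of $\cO_{X,P}$ is diagonalizable. Hence there are local parameters $v_1,\dots,v_e$ with $\tau(v_j)=\zeta^{k_j}v_j$, where $1\le k_j\le n$. Choose $f_1,\dots,f_e\in\FF[[s^n]]$ algebraically independent over $\FF(s)$. The substitution $v_j\mapsto s^{k_j}f_j$ defines a homomorphism
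\[\iota\colon\cO_{X,P}\subset\FF[[v_1,\dots,v_e]]\to\FF[[s]]\]
with $\iota\tau=\rho\iota$. The image of $\cO_{X,P}$ contains $e$ algebraically independent elements, while its quotient by a nonzero prime ideal has transcendence degree less than $e$. So $\iota$ is injective on $\cO_{X,P}$ and extends to $Z$.
\end{proof}

\begin{lemma}\label{l:stable}
For every sufficiently large $N$ we have $\sigma(A_N)=A_N$ and $a,a\inv\in A_N$.
\end{lemma}

\begin{proof}
Choose expressions $p_j$ for $\sigma(x_j)$ and $q_j$ for $\sigma\inv(x_j)$. If an expression $f$ represents $r\in E$, then the composite expression $f(p_1,\dots,p_d)$ can be evaluated in $E$ and represents $\sigma(r)$. In particular $q_j(p)$ represents $x_j$, and likewise $p_j(q)$ represents $x_j$. By (F5), for large $N$ the expressions $p_j$, $q_j$, $q_j(p)$, $p_j(q)$ and fixed representatives of $a^{\pm1}$ are all defined at $\xi$.

The rational self-map $p$ of $\M_N(\FF)^d$ then satisfies $q(p(X))=X$ on a dense open set, so it is dominant. Consequently, if $f$ is defined at $\xi$, then so is $f(p)$. This gives $\sigma(A_N)\subset A_N$, and the same argument applies to $\sigma\inv$.
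\end{proof}

\begin{lemma}\label{l:point}
Let $N$ be as in Lemma \ref{l:stable}. There are an $N$-dimensional $\KK$-vector space $V$ with a $\KK$-linear left action of $A_N$, a $\rho$-semilinear bijection $\theta$ of $V$, and $c\in\KK^\times$ such that
\[\theta(rv)=\sigma(r)\theta(v),\qquad\theta^n(v)=c\,av\qquad(r\in A_N,\ v\in V).\]
If $\nu$ is the $s$-adic valuation of $c$, then $\gamma=\zeta^{-\nu}$. If $\gamma=1$, one can take $c=1$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ of the local ring $A_N$ induces an automorphism $\bar\sigma$ of $\UD_N$, whose $n$-th power is conjugation by $a(\xi)$. Its restriction $\tau$ to $Z_N$ satisfies $\tau^n=\id$. Embed $Z_N$ into $\KK$ by Lemma \ref{l:arc}. The Brauer group of $\KK$ is trivial \cite[Chapter X, \S7]{Ser79}, so
\[\UD_N\otimes_{Z_N}\KK\cong\End_\KK(V),\qquad\dim_\KK V=N.\]
This makes $V$ an $A_N$-module. As the embedding is equivariant, $\bar\sigma\otimes\rho$ is a well-defined $\rho$-semilinear automorphism of $\End_\KK(V)$. By the Skolem--Noether theorem it is conjugation by a $\rho$-semilinear bijection $\theta$. The $\KK$-linear maps $\theta^n$ and $a$ induce the same conjugation, so $\theta^n=ca$ with $c\in\KK^\times$.

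Conjugating the last equality by $\theta$ gives $\rho(c)\gamma=c$, and comparing leading coefficients gives $\gamma=\zeta^{-\nu}$. If $\gamma=1$, then $c\in\FF((s^n))$. Every nonzero element of this field is a norm from $\KK$, because units of $\FF[[s^n]]$ are $n$-th powers and $s$ has norm $\pm s^n$. Replacing $\theta$ by $b\theta$, where $b\in\KK$ has norm $c\inv$, we get $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:module}}

Take $N,V,\theta,c,\nu$ as in Lemma \ref{l:point}, with $c=1$ if $\gamma=1$, and write $A=A_N$. Let $\hat E=E((s))$ be the skew field of Laurent series in a central variable $s$. It contains $\KK$ in its center, and has the automorphism
\[\hat\sigma\Big(\sum_jr_js^j\Big)=\sum_j\sigma(r_j)\zeta^js^j.\]
This automorphism extends $\sigma$ and $\rho$, and $\hat\sigma^n$ is conjugation by $a$.

\smallskip\noindent\emph{Step 1: a vector space of dimension $(d-1)N$ over $\hat E$.}
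Give $M=\hat E\otimes_\KK V$ the structures of a left $\hat E$-vector space and of an $A$-bimodule by
\[e*(f\otimes v)=ef\otimes v,\qquad r\cdot(f\otimes v)\cdot r'=fr'\otimes rv.\]
These structures commute. Hence $\Der(A,M)$ is a left $\hat E$-vector space, of dimension $dN$ by Lemma \ref{l:der}, and the map
\[\ad\colon M\to\Der(A,M),\qquad\ad_m(r)=r\cdot m-m\cdot r\]
is $\hat E$-linear.

We claim that $\ad$ is injective. Write $m=\sum_if_i\otimes v_i$ for a basis $(v_i)$ of $V$. If $\ad_m(x_1)=0$, then the $\KK$-span of the $f_i$ is stable under right multiplication by $x_1$. If $m\neq0$, it follows that $x_1\in\hat E$ is algebraic over $\KK$. Comparing coefficients of powers of $s$ then makes $x_1$ algebraic over $\FF$, which is false. Therefore
\[H=\Der(A,M)/\ad(M)\]
has dimension $h=(d-1)N$ over $\hat E$.

\smallskip\noindent\emph{Step 2: a semilinear map on $H$.}
Both $\hat\sigma$ and $\theta$ are $\rho$-semilinear over $\KK$, so $\Theta=\hat\sigma\otimes\theta$ is a well-defined bijection of $M$. It satisfies
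\begin{gather*}
\Theta(e*m)=\hat\sigma(e)*\Theta(m),\qquad
\Theta(r\cdot m\cdot r')=\sigma(r)\cdot\Theta(m)\cdot\sigma(r'),\\
\Theta^n(m)=(ca)*(a\cdot m\cdot a\inv).
\end{gather*}
The last formula holds because $\Theta^n(f\otimes v)=afa\inv\otimes c\,av$. Thus $T\delta=\Theta\circ\delta\circ\sigma\inv$ defines a $\hat\sigma$-semilinear bijection of $\Der(A,M)$. Since $T(\ad_m)=\ad_{\Theta(m)}$, it descends to $H$. By the Leibniz rule,
\begin{align*}
(T^n\delta)(r)&=(ca)*\big(a\cdot\delta(a\inv ra)\cdot a\inv\big)\\
&=(ca)*\big(\delta(r)+\ad_{\delta(a)\cdot a\inv}(r)\big).
\end{align*}
Hence $T^n$ acts on $H$ as multiplication by $ca$.

\smallskip\noindent\emph{Step 3: reduction modulo $s$.}
A lattice in $H$ is a finitely generated $E[[s]]$-submodule that spans $H$. The nonzero one-sided ideals of $E[[s]]$ are generated by powers of $s$. So every lattice is free of rank $h$, and any two lattices have a finite relative index
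\[[\Lambda:\Lambda']=\operatorname{length}\frac{\Lambda}{\Lambda\cap\Lambda'}-\operatorname{length}\frac{\Lambda'}{\Lambda\cap\Lambda'},\]
which satisfies $[\Lambda:\Lambda'']=[\Lambda:\Lambda']+[\Lambda':\Lambda'']$. As $\hat\sigma$ preserves $E[[s]]$, the map $T$ permutes lattices and preserves indices. Since $a$ is a unit of $E[[s]]$, every lattice $\Lambda_0$ satisfies $T^n\Lambda_0=s^\nu\Lambda_0$. Therefore
\[n\,[\Lambda_0:T\Lambda_0]=[\Lambda_0:T^n\Lambda_0]=h\nu,\]
and $\gamma^{(d-1)N}=\zeta^{-h\nu}=1$. Using two consecutive values of $N$ we obtain $\gamma^{d-1}=1$.

Now let $\gamma=1$, so that $c=1$. The lattice $\Lambda=\Lambda_0+T\Lambda_0+\cdots+T^{n-1}\Lambda_0$ is stable under $T$, and so is $s\Lambda$. The quotient $\Lambda/s\Lambda$ has dimension $h$ over $E$. On it, $T$ induces a $\sigma$-semilinear map whose $n$-th power is multiplication by $a$. This is the required module.\qed

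\subsection{Consequences}

\begin{corollary}\label{c:normal}
Let $L$ be a skew field of finite left dimension over $E$. If $t\in L^\times$ and $tEt\inv=E$, then $t^{d-1}\in E$.
\end{corollary}

\begin{proof}
Let $\sigma$ be the automorphism of $E$ induced by $t$. If $\sigma$ had infinite order in $\Out(E)$, the skew Laurent polynomial ring $E[t^{\pm1};\sigma]$ would be simple by (F4). It would then embed into $L$, contradicting finite dimensionality.

So $\sigma$ has a finite order $n$ in $\Out(E)$, and $\sigma^n$ is conjugation by some $b\in E^\times$. By Lemma \ref{l:galois}(1) we have $b\inv t^n\in\FF$. Hence $a=t^n$ lies in $E$, and clearly $\sigma(a)=a$. The ring $\cA(\sigma,a)$ is simple by (F4), so it embeds into $L$. Being a domain of finite dimension over $E$, it is a skew field. Its modules are therefore free, and the finite-dimensional ones have $E$-dimension divisible by $n$. By Theorem \ref{t:module}, $n$ divides $(d-1)N$ for all large $N$, so $n$ divides $d-1$.
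\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $L^G=E$, let $\chi\colon G\to\FF^\times$ be a homomorphism, and take $t$ as in Lemma \ref{l:galois}(2). For $r\in E$ the elements $trt\inv$ and $t\inv rt$ are $G$-invariant, so $tEt\inv=E$. By Corollary \ref{c:normal}, $t^{d-1}$ is $G$-invariant, which means $\chi^{d-1}=1$. Every cyclic quotient of $G$ is the image of such a $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lift}(1)]
Let $\sigma$ have order $n$ in $\Out(E)$, and let $a,\gamma$ be as above. Since $\gamma^n=\gamma^{d-1}=1$, we have $\gamma=1$. By (F4) the ring $\cA(\sigma,a)$ is simple artinian, so it has a unique simple module. The $E$-dimension of this module divides $n$, and by Theorem \ref{t:module} it divides $(d-1)N$ for all large $N$. Hence it equals $1$.

Identify the simple module with $E$. Then $T(r)=\sigma(r)b$ for some $b\in E^\times$, and $T^n(1)=a$ reads
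\begin{equation}\label{e:norm}
\sigma^{n-1}(b)\cdots\sigma(b)\,b=a.
\end{equation}
The automorphism $r\mapsto b\inv\sigma(r)b$ has the same class as $\sigma$. By \eqref{e:norm} its $n$-th power is $r\mapsto a\inv\sigma^n(r)a=r$.
\end{proof}

\begin{example}\label{ex:two}
Let $f$ be a nonzero polynomial in one variable. The automorphism
\[\sigma(x)=x,\qquad\sigma(y)=f(x)y\inv\]
of $\ff{x,y}$ squares to conjugation by $a=f(x)$. So $\cA(\sigma,a)$, in which $t^2=f(x)$, is a candidate for a quadratic extension. But $b=y$ solves \eqref{e:norm}, so $(y\inv t)^2=1$ and there are zero divisors. The corresponding involution is
\[x\mapsto y\inv xy,\qquad y\mapsto y\inv f(x);\]
compare the free de Jonqui\`eres involutions in \cite[Section 5.1]{DV25}.
\end{example}

\section{Coproducts of function fields and their invariants}\label{sec:coproduct}

Let $G$ be a finite group of order $n$, and let $m\ge1$. By Riemann's existence theorem there is a commutative Galois extension $K$ of $\FF(z)$ with group $G$ \cite{Ser92}. Let
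\[R=K_0*K_1*\cdots*K_m\]
be the coproduct over $\FF$ of $m+1$ copies of $K$. By (F1) and (F2) it has a universal skew field of fractions $L$. The group $G$ acts on all the copies simultaneously, and this action extends to a faithful action on $L$. The following theorem implies Theorem \ref{t:main}(1). Its proof uses the technique of matrix units in coproducts developed by Bergman \cite{Ber74} and Schofield \cite{Sch85}.

\begin{theorem}\label{t:coproduct}
With the above notation, $L^G\cong E_{mn+1}$.
\end{theorem}

\begin{proof}
Let $\lambda\colon G\to\M_n(\FF)$ be the regular representation. By the normal basis theorem there is an isomorphism
\[K\rtimes G\cong\End_{\FF(z)}(K)\cong\M_n(\FF(z))\]
that sends $g\in G$ to $\lambda(g)$ and $z$ to $zI$. We use it to regard $K$ as a subring of $\M_n(\FF(z))$. Let $S=L\rtimes G$ be the skew group ring. The inclusions $K_i\rtimes G\subset S$ give homomorphisms
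\[j_i\colon\M_n(\FF(z))\to S,\qquad j_i(\lambda(g))=g\qquad(0\le i\le m).\]
The matrix units in $j_0(\M_n(\FF))$ identify $S$ with $\M_n(D)$, where $D$ is their centralizer. The idempotent $\varepsilon=\frac1n\sum_gg$ has rank one in $\M_n(\FF)$, so
\[D\cong\varepsilon S\varepsilon=L^G\varepsilon\cong L^G.\]
In particular $D$ is a skew field.

\smallskip\noindent\emph{The generators.}
The commutant of $\lambda(G)$ in $\M_n(\FF)$ is
\[\cC\cong\FF\times\prod_{\pi}\M_{\dim\pi}(\FF),\]
where $\pi$ runs over the nontrivial irreducible representations of $G$. By the Skolem--Noether theorem, $j_i$ restricted to $\M_n(\FF)$ is conjugation by an invertible $u_i\in\M_n(D)$; we take $u_0=I$. Since $j_i$ and $j_0$ agree on $\lambda(G)$, the matrix $u_i$ is a unit of $\cC\otimes D$. After multiplying it on the right by an element of $D^\times$, we may assume that its first component is $1$. Its other components $u_{i,\pi}$ are invertible matrices over $D$, with $n-1$ entries in total.

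The matrix $u_i\inv j_i(zI)u_i$ commutes with $\M_n(\FF)$, so it equals $y_iI$ for some $y_i\in D$, which is transcendental over $\FF$. Thus
\begin{equation}\label{e:ji}
j_i(f)=u_i\,f(y_i)\,u_i\inv\qquad\text{for }f\in\M_n(\FF(z)).
\end{equation}
We show that $y_0,\dots,y_m$ and the entries of the $u_{i,\pi}$ for $1\le i\le m$ freely generate $D$. Their number is $(m+1)+m(n-1)=mn+1$.

\smallskip\noindent\emph{Freeness.}
Let $F$ be the free skew field on corresponding variables: $Y_0,\dots,Y_m$ and the entries of matrices $U_{i,\pi}$. Let $B$ be the universal localization of the free algebra on these variables at the matrices $U_{i,\pi}$ and at all nonzero polynomials in a single $Y_i$. There is a natural homomorphism $\alpha\colon B\to F$. There is also $\beta\colon B\to D$ with $Y_i\mapsto y_i$ and $U_{i,\pi}\mapsto u_{i,\pi}$. Put $U_0=I$ and $U_i=(1,(U_{i,\pi})_\pi)\in\cC\otimes B$, and define
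\[\varphi_B\colon R\to\M_n(B),\qquad\varphi_B(f)=U_i\,f(Y_i)\,U_i\inv\quad\text{for }f\in K_i.\]
By \eqref{e:ji}, $\beta\varphi_B$ is the inclusion $R\subset S$.

Let $P$ be a full matrix over $R$. By (F3), $\varphi_B(P)$, viewed as a matrix over $B$, is stably associated to a matrix $Q$ over the free algebra. Since $P$ is invertible over $L\subset S$, the image of $Q$ under $\beta$ is invertible. So $Q$ is full, and $\alpha\varphi_B(P)$ is invertible over $F$. By (F1), $\alpha\varphi_B$ extends to a homomorphism
\begin{equation}\label{e:phi}
\varphi\colon L\to\M_n(F).
\end{equation}
The identity $\varphi(g(r))=\lambda(g)\varphi(r)\lambda(g)\inv$ holds on $R$, because the $U_i$ commute with $\lambda(g)$. It therefore holds on $L$, and $\varphi$ extends to $\Phi\colon S\to\M_n(F)$ with $\Phi(g)=\lambda(g)$. Since $K$ and $\lambda(G)$ generate $\M_n(\FF(z))$,
\begin{equation}\label{e:Phi}
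\Phi(j_i(f))=U_i\,f(Y_i)\,U_i\inv\qquad\text{for }f\in\M_n(\FF(z)).
\end{equation}
For $i=0$ this shows that $\Phi$ preserves the matrix units, so it is induced by a homomorphism $\psi\colon D\to F$. Comparing \eqref{e:ji} and \eqref{e:Phi} for constant $f$, we see that $U_i\inv\Phi(u_i)$ commutes with $\M_n(\FF)$, and hence lies in $F\cdot I$. Its first component in $\cC\otimes F$ is $1$, so $\Phi(u_i)=U_i$. Taking $f=zI$ now gives $\psi(y_i)=Y_i$. Thus $\psi$ is a homomorphism of skew fields whose image contains the generators of $F$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lift}(2)]
By Theorem \ref{t:coproduct} there is a skew field $L$ with a faithful action of $\Z_n$ and invariants $E$. Take $t$ as in Lemma \ref{l:galois}(2) for a faithful character, and let $\sigma$ be the automorphism of $E$ induced by $t$. By Lemma \ref{l:galois}(1), $\sigma^k$ is inner if and only if $t^k\in E$, that is, if and only if $n$ divides $k$.

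Every automorphism in the class of $\sigma$ is induced by $bt$ for some $b\in E^\times$. If it had finite order, a power of $bt$ would centralize $E$ and so lie in $\FF$. Then $bt\in\FF$, contradicting $t\notin E$.
\end{proof}

\begin{example}
Let $K=\FF(z,w)$ with $w^2=f(z)$, where the polynomial $f$ is not a square, and let $m=1$. Write $z_i,w_i$ for the generators of $K_i$, and put
\[x=z_0,\qquad y=z_1,\qquad v=w_0w_1\inv.\]
These elements are invariant under $G=\Z_2$. Conjugation by $w_0$ acts on them by
\begin{equation}\label{e:three}
x\mapsto x,\qquad y\mapsto vyv\inv,\qquad v\mapsto f(x)f(y)\inv v\inv.
\end{equation}
If $D$ is the skew field they generate, then $D+Dw_0$ is therefore a skew field containing $K_0$ and $K_1$, and so $D=L^G$. By Theorem \ref{t:coproduct} and \cite[Corollary 5.8.14]{Coh95}, the elements $x,y,v$ are free generators. The automorphism \eqref{e:three} of $\ff{x,y,v}$ squares to conjugation by $f(x)$, as in Example \ref{ex:two}. This time no automorphism in its outer class has finite order.
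\end{example}

\section{Tensor regular extensions}\label{sec:regular}

We first check that the extensions of Section \ref{sec:coproduct} are tensor regular.

\begin{lemma}\label{l:regular}
The skew field $L$ in Theorem \ref{t:coproduct} is tensor regular.
\end{lemma}

\begin{proof}
Keep the notation of Section \ref{sec:coproduct}, and let $\Delta=L^{\op}$. By Lemma \ref{l:galois} the center of $L$ is $\FF$, so $L\otimes\Delta$ is a simple ring.

The ring $K\otimes\Delta$ is noetherian, being a central localization of a quotient of a polynomial ring over $\Delta$. An embedding $K\subset\FF((s))$ embeds it into $\Delta((s))$, so it is a domain. Hence $K_i\otimes\Delta$ has an Ore skew field of fractions $\Delta_i$. By (F2) the coproduct
\[R'=\Delta_0*_\Delta\cdots*_\Delta\Delta_m\]
is a fir. Let $U$ be its universal skew field of fractions. There is a natural homomorphism $R\otimes\Delta\to R'$. We claim that full matrices over $R$ remain full over $R'$.

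The free skew field $F$ embeds into the Malcev--Neumann series over a free group with coefficients in $\FF$ \cite{Lew74}. So $F\otimes\Delta$ embeds into the skew field $F'$ of such series with coefficients in $\Delta$, and \eqref{e:phi} yields a homomorphism $L\otimes\Delta\to\M_n(F')$. Let $w\in K_i\otimes\Delta$ be nonzero. The domain $K_i\otimes\Delta$ is a free module of finite rank over the Ore domain $\FF(z)\otimes\Delta$. A left linear dependence among the powers of $w$ thus gives a nonzero $q\in\FF(z)\otimes\Delta$ that is a left multiple of $w$. The image $U_i\,q(Y_i)\,U_i\inv$ of $q$ is invertible in $\M_n(F')$, and hence so is the image of $w$. We obtain homomorphisms $\Delta_i\to\M_n(F')$ that agree on $\Delta$, and so a homomorphism $R'\to\M_n(F')$ compatible with $\varphi$ on $R$. It inverts every full matrix over $R$, which proves the claim.

By (F1), the map $R\to U$ now extends to $L$. The centralizer of $\Delta$ in $U$ is a skew field containing the image of $R$, so it contains the image of $L$. We get a homomorphism $L\otimes\Delta\to U$. It is injective by simplicity, and its image generates $U$.

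Finally, suppose that a square matrix $P$ over $L\otimes\Delta$ becomes invertible under a homomorphism to a skew field $U'$. This homomorphism is injective, so it induces homomorphisms on all the $\Delta_i$, and hence a homomorphism $R'\to U'$. The ring $L\otimes\Delta$ is the universal localization of $R\otimes\Delta$ at the full matrices over $R$. By (F3), $P$ is stably associated to a matrix $Q$ over $R\otimes\Delta$. Since $Q$ is invertible over $U'$, it is full over $R'$. Therefore $Q$ and $P$ are invertible over $U$.
\end{proof}

The remaining argument is the usual proof of Schreier's formula, applied to bimodules.

\begin{proof}[Proof of Theorem \ref{t:regular}]
If $|G|$ divides $d-1$, apply Theorem \ref{t:coproduct} and Lemma \ref{l:regular}.

Conversely, let $L^G=E$, and let $U$ be the universal skew field of fractions of $L^e=L\otimes L^{\op}$. The kernel of the multiplication map $E\otimes E\to E$ represents the functor $\Der(E,-)$. By Lemma \ref{l:der} it is the free bimodule on the elements $x_j\otimes1-1\otimes x_j$. Tensoring with $L$ over $E$ on both sides gives an exact sequence of left $L^e$-modules
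\[0\to(L^e)^d\to L^e\to L\otimes_EL\to0.\]
The induced map $U^d\to U$ is nonzero, so
\begin{equation}\label{e:tor}
\dim_U\Tor_1^{L^e}(U,L\otimes_EL)=d-1.
\end{equation}
For $g\in G$ let $L_g$ be the bimodule $L$ with the right action twisted by $g$. The bimodule map
\[L\otimes_EL\to\bigoplus_{g\in G}L_g,\qquad r\otimes r'\mapsto(r\,g(r'))_g\]
is surjective by the linear independence in Lemma \ref{l:galois}(2). Both sides have left dimension $|G|$ over $L$, so it is bijective.

The module $L_g$ is the twist of $L$ by the automorphism $\id\otimes g$ of $L^e$, and this automorphism extends to $U$. Hence the dimension of $\Tor_1^{L^e}(U,L_g)$ does not depend on $g$. Now \eqref{e:tor} becomes
\[d-1=|G|\cdot\dim_U\Tor_1^{L^e}(U,L).\qedhere\]
\end{proof}

\end{document}
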